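\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Conj}{Conjecture}
\newtheorem{Pty}{Property}
\newtheorem{Case}{Case}
\newtheorem*{Rq}{Remark}
\newtheorem*{Not}{Notation}
\newtheorem*{Conv}{Convention}
\newtheorem*{Cone}{The construction of the $1$-bricks}
\newtheorem*{Hyp}{The induction hypothesis}
\newtheorem*{CX}{The construction of $X_k(K)$}
\newtheorem*{Cnext}{The construction of the $(k+1)$-bricks}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
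\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{PolyGEMs with $k$-nilpotent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Grodal conjectured in 1996 that the reduced cohomology of a simply connected polyGEM of finite type is nilpotent only when it is zero. In 2003, D. Jiang found a counterexample modulo $2$ with three stages, and showed that no stable counterexample has two.

We use the nilpotent filtration to measure how far the conjecture fails. For every $k\geq1$, a simply connected $n$-polyGEM of finite type can have non-zero $k$-nilpotent reduced cohomology modulo $2$ if and only if $n\geq k+2$. At an odd prime the least such $n$ is $3$ for $k=1$, and is $k+1$ or $k+2$ in general.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$. We write $H^*X$ and $\tilde H^*X$ for cohomology and reduced cohomology with coefficients in $\F_p$, and $\A$ for the Steenrod algebra. A space is of \textbf{finite type} if each $H^iX$ is finite dimensional.

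The results recalled in this introduction are stated for $p=2$. The first dates from 1953.

\begin{Thm}
(Serre, \cite{Serre}) Let $X$ be simply connected, with $\tilde H^*X$ finite and non-zero. Then infinitely many of the groups $\pi_iX$ fail to be uniquely $2$-divisible. \hfill$\Box$
\end{Thm}

J. Lannes and L. Schwartz \cite{LS89} reached the same conclusion assuming only that $\tilde H^*X$ is non-zero, of finite type, and consists of nilpotent elements. Other extensions replace finite Postnikov towers by the following larger class of spaces.

\begin{Def}
A \textbf{GEM}, or \textbf{$1$-polyGEM}, is a pointed space weakly equivalent to a product $\prod_{i\geq0}K(A_i,i)$, where the $A_i$ are arbitrary abelian groups. An \textbf{$n$-polyGEM} is a space weakly equivalent to the homotopy fibre of a pointed map from an $(n-1)$-polyGEM to a GEM. It is \textbf{stable} if all the maps used to build it are H-maps.
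\end{Def}

Y. F\'elix, S. Halperin, J.-M. Lemaire and J.-C. Thomas \cite{FHLT} proved that a simply connected polyGEM of finite type with $\tilde H^*X\neq0$ has infinite Lusternik--Schnirelmann category. J. Grodal then obtained a restriction on the cohomology itself, and proposed a stronger one.

\begin{Thm}\label{grodal}
(Grodal, \cite{Grodal}, 6.5) If $X$ is a simply connected polyGEM of finite type and the $\A$-module $\tilde H^*X$ is locally finite, then $\tilde H^*X=0$. \hfill$\Box$
\end{Thm}

\begin{Conj}\label{conj}
(Grodal, \cite{Grodal}, 6.1) If $X$ is a simply connected polyGEM of finite type and every element of $\tilde H^*X$ is nilpotent, then $\tilde H^*X=0$.
\end{Conj}

\begin{Thm}\label{jiang}
(Jiang, \cite{Jiang}) For $p=2$, Conjecture \ref{conj} fails for some stable $3$-polyGEMs, which can be taken arbitrarily highly connected. It holds for stable $2$-polyGEMs. \hfill$\Box$
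\end{Thm}

Nilpotence is the first step of Schwartz's nilpotent filtration (\cite{Schwartz}, Chapter 6).

\begin{Def}
An unstable module is \textbf{$k$-nilpotent} if it belongs to the smallest class that contains the $k$-fold suspensions and is closed under submodules, quotients, extensions and direct sums.
\end{Def}

The module $\tilde H^*X$ is $1$-nilpotent exactly when all its elements are nilpotent. For $p=2$, a module is $k$-nilpotent exactly when the operations $Sq_jx=Sq^{|x|-j}x$, $0\leq j<k$, are locally nilpotent on it.

Theorem \ref{jiang} raises the question of how deep in this filtration the cohomology of a polyGEM can lie, and how the answer depends on the number of stages. Our aim is to answer it.

\begin{Thm}\label{main}
For $k\geq1$, let $\ell_p(k)$ be the least $n$ for which some simply connected $n$-polyGEM of finite type has non-zero $k$-nilpotent reduced cohomology. Then:
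\begin{enumerate}
\item $\ell_2(k)=k+2$ for every $k$;
\item $\ell_p(1)=3$ for every prime $p$;
\item $k+1\leq\ell_p(k)\leq k+2$ for every $k$ and every odd prime $p$.
\end{enumerate}
For all $p$ and $k$ there are examples with $k+2$ stages that are towers of infinite loop spaces, as highly connected as one wishes.
\end{Thm}

At the prime $2$ this gives a sharp replacement for Conjecture \ref{conj}. If $n\geq2$ and $X$ is a simply connected $n$-polyGEM of finite type with $\tilde H^*X\neq0$, then there are $x\in\tilde H^*X$ and $j\leq n-2$ such that $(Sq_j)^rx\neq0$ for all $r$. The bound $n-2$ cannot be lowered. Already for $k=1$, the theorem extends Jiang's counterexample to odd primes and proves the conjecture for all $2$-polyGEMs, stable or not. For $p$ odd and $k\geq2$ we do not decide between the two values in (3).

Section 2 recalls results of Lannes and of Lannes and Zarati. Section 3 constructs the examples. It relies on Jiang's device for folding an infinite tower into finitely many stages, and our contribution there is a way to iterate it. Section 4 proves the lower bounds. Theorem \ref{main} follows from Theorems \ref{upper} and \ref{lower} and Proposition \ref{crit}.

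\section{Preliminaries}

Lannes' theory turns $k$-nilpotence into the connectivity of certain mapping spaces. The work of Lannes and Zarati will let us detect stable maps in cohomology.

\begin{Conv}
The letter $V$ denotes a finite elementary abelian $p$-group, possibly zero. A statement in which $V$ is not specified is meant for all $V$.
\end{Conv}

We use the following facts about unstable modules and Lannes' functor $T_V$ (\cite{Lannes}, \cite{Schwartz}):
\begin{itemize}
\item $H^*BV$ is an injective unstable module, and contains no non-zero suspension;
\item $M$ is $k$-nilpotent if and only if every $T_VM$ vanishes in degrees $<k$;
\item if $Y$ is connected and has finitely many non-trivial homotopy groups, all finite $p$-groups, then $T_VH^*Y\cong H^*\map(BV,Y)$ (see also \cite{DS}, \cite{Morel}).
\end{itemize}

The next criterion is known. We recall its proof because the modules $T_VH^*X$ need not be of finite type here.

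\begin{Prop}\label{crit}
Let $X$ be simply connected and of finite type, with $p$-completion $\hat X$, and let $k\geq1$. Then $\tilde H^*X$ is $k$-nilpotent if and only if every $\map(BV,\hat X)$ is $(k-1)$-connected. In that case every $\map_*(BV,X)$ is $(k-1)$-connected.
\end{Prop}

\begin{proof}
Postnikov sections of the Bousfield--Kan tower \cite{BK} give a tower of spaces $Y_s$ as in the third fact, with homotopy limit $\hat X$ and $\colim H^*Y_s=H^*X$. Put $M_s=\map(BV,Y_s)$. Then $T_VH^*X=\colim H^*M_s$. Each $M_s$ has finitely many components, and its homotopy groups are finite $p$-groups. Hence $\pi_i\map(BV,\hat X)=\lim\pi_iM_s$.

In degree zero, $T_VH^*X$ consists of the locally constant functions on $\lim\pi_0M_s$. Suppose that $i\geq1$ and that $\lim\pi_jM_s$ is trivial for $j<i$. These towers are then pro-trivial, and the Hurewicz theorem identifies $(T_VH^*X)^i$ with the continuous homomorphisms $\lim\pi_iM_s\to\F_p$. These all vanish if and only if the pro-$p$ group $\lim\pi_iM_s$ is trivial. Induction on $i$ proves the equivalence.

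Finally, the evaluation $\map(BV,\hat X)\to\hat X$ has a section, and $\map_*(BV,X)\simeq\map_*(BV,\hat X)$ by \cite{Miller}, Theorem 1.5.
\end{proof}

Let $D$ be the destabilization functor, which sends an $\A$-module to its largest unstable quotient, and let $D_s$ be its left derived functors.

\begin{Thm}\label{LZ}
(Lannes and Zarati \cite{LZ} for $p=2$, Zarati \cite{Zarati} for $p$ odd; see also \cite{Powell}) If $M$ is unstable and $s\geq0$, then $D_s(\Sigma^{1-s}M)$ is the suspension of an unstable module. \hfill$\Box$
\end{Thm}

\begin{Not}
For an $\A$-module $M$ and a spectrum $Y$ we put
$$\E^s_j(M)=\Ext^s_\A(M,\Sigma^{s+j}H^*BV),\qquad h_j(Y)=[\Sigma^j\Sigma^\infty BV_+,Y].$$
Thus $\E^s_j(\Sigma^{-1}M)=\E^s_{j+1}(M)$, and $\E^*_j(H^*Y)$ is the $E_2$-term of the Adams spectral sequence for $h_j(Y)$.
\end{Not}

\begin{Def}
An $\A$-module is \textbf{negligible} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients are suspensions of unstable modules. An $\A$-module $M$ is \textbf{good} if $\E^s_j(M)=0$ for all $s\geq1$ and $j\leq0$.
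\end{Def}

Negligible modules are closed under quotients, extensions, direct sums and suspension. Good modules are closed under extensions and suspension, and free modules are good.

\begin{Cor}\label{negl}
If $M$ is negligible, then $\E^s_j(M)=0$ for all $s\geq0$ and $j\leq0$. In particular $M$ is good and $\Hom_\A(M,H^*BV)=0$.
\end{Cor}

\begin{proof}
Let $N$ be unstable and $j\leq0$. Since $H^*BV$ is an injective unstable module,
$$\E^s_j(\Sigma N)=\Hom\bigl(D_s(\Sigma^{1-s}\Sigma^{-j}N),H^*BV\bigr).$$
The source is a suspension by Theorem \ref{LZ}, so this group is zero. The vanishing of $\Ext^s_\A(-,N')$, for fixed $s$ and $N'$, passes from the successive quotients of a continuous chain to its union. This is clear for $s=0$. For $s\geq1$ it is Eklof's lemma (\cite{ET}, Lemma 1) combined with dimension shifting.
\end{proof}

\begin{Lem}\label{detect}
Let $Y$ be a bounded below spectrum whose homotopy groups are finite $p$-groups. If $H^*Y$ is good, then $h_0(Y)\to\Hom_\A(H^*Y,H^*BV)$ is injective.
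\end{Lem}

\begin{proof}
Let $\{Y^{(s)}\}$ be a minimal Adams resolution of $Y$. Its homotopy limit is zero, so $\lim h_0(Y^{(s)})=0$. Since $\E^s_0(H^*Y)=0$ for $s\geq1$, an element of the kernel lifts to every $h_0(Y^{(s)})$. These groups are profinite, because $BV$ has finite skeleta and $Y^{(s)}$ has finite homotopy groups. By compactness the element lifts to the inverse limit, so it is zero.
\end{proof}

The last lemma of this section is what makes an induction possible.

\begin{Lem}\label{good}
Let $F$ be the fibre of a map of spectra $f:Y\to Y'$. If $H^*Y$, $\Sigma^{-1}H^*Y'$ and $\coker f^*$ are good, then so is $H^*F$.
\end{Lem}

\begin{proof}
Let $s\geq1$ and $j\leq0$. The exact sequences
\begin{gather*}
\E^s_j(H^*Y)\to\E^s_j(\im f^*)\to\E^{s+1}_{j-1}(\coker f^*),\\
\E^s_{j+1}(H^*Y')\to\E^s_{j+1}(\ker f^*)\to\E^{s+1}_j(\im f^*)
\end{gather*}
show first that $\im f^*$ is good, and then that $\Sigma^{-1}\ker f^*$ is good. Now use the exact sequence $0\to\coker f^*\to H^*F\to\Sigma^{-1}\ker f^*\to0$.
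\end{proof}

\section{The construction of the examples}

This section proves the existence half of Theorem \ref{main}.

\begin{Thm}\label{upper}
Let $p$ be any prime and let $k,l\geq1$. There is an $l$-connected $(k+2)$-polyGEM of finite type whose reduced cohomology is non-zero and $k$-nilpotent. It is built by infinite loop maps from products of spaces $K(\Z/p,i)$, with finitely many factors for each $i$.
\end{Thm}

We work with spectra and argue by induction on $k$. The first subsection gives the constructions, the second checks their properties, and the third passes to spaces.

\subsection{The construction of the spectra $X_k(K)$}

An \textbf{$m$-connective GEM spectrum} will mean a wedge of spectra $\Sigma^iH\F_p$ with $i\geq m$, finitely many for each $i$. Let $\C(n,m)$ be the class of spectra $Y$ that admit a tower $Y=Y_n\to\dots\to Y_0=0$ in which the fibre of each map is an $m$-connective GEM spectrum. The homotopy groups of such a $Y$ are finite $p$-groups and vanish in degrees $<m$.

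\begin{Def}
Let $k,m\geq1$, and let $K$ be an $m$-connective GEM spectrum. A \textbf{$k$-brick} over $(K,m)$ is a map $q:E\to K$ such that:
\begin{enumerate}
\item $E\in\C(k+1,m)$;
\item $h_j(q)$ is surjective for $j\geq1$ and bijective for $1\leq j<k$;
\item $\im q^*$ is negligible and $H^*E$ is good.
\end{enumerate}
\end{Def}

Bricks take the place that Milgram's spaces, the fibres of the cup square, have in \cite{Jiang}.

\begin{Cone}
Let $R$ be the kernel of the natural surjection $H^*K\to\Sigma D\Sigma^{-1}H^*K$. Since $m\geq1$, the module $R$ lies in degrees $>m$. A homogeneous basis of $R$ defines a map
$$\theta:K\to L$$
to an $(m+1)$-connective GEM spectrum, with $\im\theta^*=R$. We have
\begin{equation}\label{theta}
\coker\theta^*\text{ is negligible},\qquad h_j(\theta)=0\ \text{ for } j\geq1.
\end{equation}
The second assertion holds because $\Sigma^jH^*BV$ is the suspension of an unstable module, so that every map $H^*K\to\Sigma^jH^*BV$ kills $R$.

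Let $q:E\to K$ be the fibre of $\theta$. Then $E\in\C(2,m)$ and $\im q^*\cong\coker\theta^*$. By (\ref{theta}) and Lemma \ref{good}, $q$ is a $1$-brick.
\end{Cone}

\begin{Hyp}
We fix $k\geq1$ and assume that a $k$-brick exists over every pair $(K,m)$.
\end{Hyp}

\begin{CX}
Given $(K,m)$, put $K_0=K$. Suppose that an $(m+i)$-connective GEM spectrum $K_i$ has been defined. Choose a $k$-brick $q_i:E_i\to K_i$ over $(K_i,m+i)$. A homogeneous basis of $H^{>m+i}E_i$ defines a map
$$z_i:E_i\to K_{i+1}$$
to an $(m+i+1)$-connective GEM spectrum. The module $\coker z_i^*$ is concentrated in degree $m+i\geq1$, so it is negligible.

Put $P=\prod_{i\geq0}E_i$ and $G=\prod_{i\geq0}K_i$. The connectivities tend to infinity, so these products are also wedges, $P\in\C(k+1,m)$, and $G$ is an $m$-connective GEM spectrum. Following \cite{Jiang}, we link the factors by a triangular map $f:P\to G$:
$$f(e_0,e_1,e_2,\dots)=(q_0e_0,\ q_1e_1+z_0e_0,\ q_2e_2+z_1e_1,\ \dots).$$
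Let $X_k(K)$ be its fibre. It belongs to $\C(k+2,m-1)$, and we have a cofibre sequence
$$X_k(K)\to P\xrightarrow{\ f\ }G\xrightarrow{\ u\ }\Sigma X_k(K).$$
We write $u_0:K\to\Sigma X_k(K)$ for the restriction of $u$ to $K_0$.
\end{CX}

\begin{Cnext}
Given $(K,m)$, take $\theta:K\to L$ as above. Apply the preceding construction to $(\Sigma^{-1}L,m)$, and define $q:E\to K$ to be the fibre of the composite
$$\varphi:K\xrightarrow{\ \theta\ }L\xrightarrow{\ \Sigma u_0\ }\Sigma^2X_k(\Sigma^{-1}L).$$
\end{Cnext}

\subsection{The properties of the construction}

The first three properties concern $X_k(K)$. The fourth completes the induction.

\begin{Pty}\label{P1}
We have $h_j(X_k(K))=0$ for $0\leq j<k$.
\end{Pty}

\begin{proof}
The map $h_j(f):\prod h_j(E_i)\to\prod h_j(K_i)$ is triangular, with diagonal entries $h_j(q_i)$. Solving for one coordinate after another shows that it is surjective for $j\geq1$ and injective for $1\leq j<k$. By the long exact sequence, it remains to see that $h_0(f)$ is injective.

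Since $\im q_i^*$ is negligible, Corollary \ref{negl} gives $h_0(q_i)=0$. It therefore suffices to show that each $h_0(z_i)$ is injective. Let $e\in h_0(E_i)$ satisfy $z_ie=0$. Then $e^*$ factors through the negligible module $\coker z_i^*$, so $e^*=0$. As $H^*E_i$ is good, Lemma \ref{detect} gives $e=0$.
\end{proof}

\begin{Pty}\label{P2}
The module $H^*X_k(K)$ is good.
\end{Pty}

\begin{proof}
The module $H^*P=\bigoplus H^*E_i$ is good, and $\Sigma^{-1}H^*G$ is free. By Lemma \ref{good} it suffices to show that $Q=\coker f^*$ is negligible. Let $Q'$ be the image of $\bigoplus\im q_i^*$ in $Q$. It is negligible. For $x\in H^*K_{i+1}$ we have $f^*x=q_{i+1}^*x+z_i^*x$, so the class of $z_i^*x$ lies in $Q'$. Thus $Q/Q'$ is a quotient of $\bigoplus\coker z_i^*$, and it is negligible too.
\end{proof}

\begin{Pty}\label{P3}
The module $\coker u_0^*$ is negligible. If $K\neq0$, then $X_k(K)\neq0$.
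\end{Pty}

\begin{proof}
If $x\in\ker q_0^*$, then $(x,0,0,\dots)$ lies in $\ker f^*=\im u^*$, so $x\in\im u_0^*$. Hence $\coker u_0^*$ is a quotient of $\im q_0^*$, which is negligible. If $K\neq0$, then $H^*K$ has a non-zero map to $H^*B\Z/p$ and so is not negligible. Therefore $u_0^*\neq0$.
\end{proof}

\begin{Pty}
The fibre $q:E\to K$ of $\varphi$ is a $(k+1)$-brick over $(K,m)$.
\end{Pty}

\begin{proof}
Write $X=X_k(\Sigma^{-1}L)$, and let $f:P\to G$ be the map that defines $X$.

(1) The map $\varphi$ factors through $\Sigma u:\Sigma G\to\Sigma^2X$, whose fibre is $\Sigma P$. Hence $E$ is the pullback of $K\to\Sigma G\leftarrow\Sigma P$, that is, the fibre of a map
$$K\vee\Sigma P\to\Sigma G.$$
Since $K\vee\Sigma P\in\C(k+1,m)$, we obtain $E\in\C(k+2,m)$.

(2) By (\ref{theta}), $h_j(\varphi)=0$ for $j\geq1$, so $h_j(q)$ is surjective in that range. The fibre of $q$ is $\Sigma X$, and $h_j(\Sigma X)=0$ for $1\leq j\leq k$ by Property \ref{P1}. So $h_j(q)$ is injective for these $j$.

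(3) We have $\im q^*\cong\coker\varphi^*$, and there is an exact sequence
$$\Sigma\coker u_0^*\to\coker\varphi^*\to\coker\theta^*\to0.$$
The outer terms are negligible by Property \ref{P3} and (\ref{theta}), hence so is the middle one. The module $\Sigma^{-1}H^*(\Sigma^2X)=\Sigma H^*X$ is good by Property \ref{P2}. Lemma \ref{good}, applied to $\varphi$, shows that $H^*E$ is good.
\end{proof}

\subsection{The cohomology of $\Omega^\infty X_k(K)$}

The spectra $X_k(K)$ are now defined for all $k\geq1$. Take $m=l+2$ and $K=\Sigma^mH\F_p$, and put $X=\Omega^\infty X_k(K)$.

Since $X_k(K)\in\C(k+2,l+1)$, the space $X$ is an $l$-connected $(k+2)$-polyGEM of the form required in Theorem \ref{upper}. Its homotopy groups are finite $p$-groups, so it is $p$-complete and of finite type. They are not all zero, by Property \ref{P3}, and the Hurewicz theorem gives $\tilde H^*X\neq0$. By Property \ref{P1},
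$$\pi_j\map(BV,X)=h_j(X_k(K))=0\qquad(0\leq j<k).$$
Proposition \ref{crit} shows that $\tilde H^*X$ is $k$-nilpotent. This proves Theorem \ref{upper}. \hfill$\Box$

\section{The polyGEMs with few stages}

We return to pointed spaces. Say that $X$ \textbf{satisfies $(C_k)$} if every $\map_*(BV,X)$ is $(k-1)$-connected. The following theorem needs no finiteness or stability hypothesis.

\begin{Thm}\label{lower}
Let $X$ be a simply connected $n$-polyGEM with $\tilde H^*X\neq0$ that satisfies $(C_k)$, where $k\geq1$. Then $n\geq k+1$. If $p=2$ or $k=1$, then $n\geq k+2$.
\end{Thm}

We first reduce to coefficient groups killed by $p$. We then recover homotopy classes in a polyGEM from maps out of smash powers of $B=B\Z/p$, by means of the geometric cobar construction \cite{Rector}. The connectivity of such mapping spaces was used for another purpose, together with the bar construction, by Gaudens and Schwartz \cite{GS}.

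\subsection{The elementary polyGEMs}

Call a GEM \textbf{elementary} if its groups $A_i$ are $\F_p$-vector spaces, and call an $n$-polyGEM elementary if it is built in $n$ stages from elementary GEMs. The homotopy groups of an elementary $n$-polyGEM are killed by $p^n$.

\begin{Lem}\label{elem}
1. If $X$ is an $n$-polyGEM and $\tilde H_*(T;\Z)$ is killed by $p$, then $\map_*(T,X)$ is an elementary $n$-polyGEM. This applies to $T=BV$ and to $T=S^1\cup_pe^2$.

2. If $X$ satisfies $(C_k)$, then $\map_*(BV_1\wedge\dots\wedge BV_d,X)$ is $(k-1)$-connected for all $d\geq1$. In particular $\map_*(BV,X)$ satisfies $(C_k)$.
\end{Lem}

\begin{proof}
1. The functor $\map_*(T,-)$ preserves homotopy fibres. It sends $\prod K(A_i,i)$ to a simplicial abelian group whose homotopy groups are products of groups $\tilde H^*(T;A_i)$. These are killed by $p$, since the universal coefficient sequence splits.

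2. Let $T'$ be the fat wedge in $T=\prod BV_i$. The inclusion $\Sigma T'\to\Sigma T$ has a retraction, so the map $T/T'\to\Sigma T'$ is null. By the Puppe sequence, $[\Sigma^j(T/T'),X]$ is trivial whenever $[\Sigma^jT,X]$ is.
\end{proof}

\subsection{The cobar construction}

The products $B^s$, $s\geq0$, form a cosimplicial pointed space. The outer cofaces insert the base point, the inner cofaces repeat a coordinate, and the codegeneracies delete one. Let $g:[0,1]\to B$ be a loop that generates $\pi_1B$, and write $\Delta^s=\{0\leq t_1\leq\dots\leq t_s\leq1\}$. Applying $g$ to each coordinate gives a cosimplicial map $\gamma:\Delta^\bullet\to B^\bullet$.

Let $d\geq1$ and $c\geq0$. We write $\tau_{\geq c}$ for the $(c-1)$-connected cover, with $\tau_{\geq0}$ the identity. For a pointed space $Z$, let $\W^d_c(Z)$ be the realization (homotopy colimit) of the $d$-fold simplicial space
$$(s_1,\dots,s_d)\longmapsto\tau_{\geq c}\map_*(B^{s_1}\wedge\dots\wedge B^{s_d},Z).$$
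It can be computed one direction at a time, or on the diagonal. Evaluating maps at the points $\gamma(t^1)\wedge\dots\wedge\gamma(t^d)$, where $t^i\in\Delta^{s_i}$, defines a natural map
$$e:\W^d_c(Z)\to Z.$$

We use two theorems of Bousfield and Friedlander (\cite{BF}, B.4 and B.5). Realization preserves the homotopy fibre of a map between degreewise connected simplicial spaces. For a degreewise connected simplicial space $W$, there is a convergent spectral sequence $\pi_s\pi_jW\Rightarrow\pi_{s+j}|W|$; the same holds for a bisimplicial abelian group.

\begin{Lem}\label{conn}
If $Y$ satisfies $(C_k)$ with $k\geq1$, then $\W^d_0(Y)$ is $(d+k-1)$-connected.
\end{Lem}

\begin{proof}
Every term is $(k-1)$-connected by Lemma \ref{elem}, and a term is a point if some $s_i=0$. By the spectral sequence, realization in each of the $d$ directions raises the connectivity by one.
\end{proof}

\begin{Lem}\label{fib}
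Let $Z\to P\to G$ be a fibration sequence and let $c\geq0$. There is a map of fibration sequences
$$\begin{CD}
\mathcal F @>>> \W^d_{c+1}(P) @>>> \W^d_{c+1}(G)\\
@VVV @VV{e}V @VV{e}V\\
Z @>>> P @>>> G
\end{CD}$$
whose left vertical map factors through $e:\W^d_c(Z)\to Z$.
\end{Lem}

\begin{proof}
Put $T^s=(B^s)^{\wedge d}$, and let $\mathcal F_s$ be the homotopy fibre of
$$\tau_{\geq c+1}\map_*(T^s,P)\to\tau_{\geq c+1}\map_*(T^s,G).$$
Both spaces are connected, so $\mathcal F=|\mathcal F_\bullet|$ is the homotopy fibre of the realized map. Moreover $\tau_{\geq c}\mathcal F_s\to\mathcal F_s$ is an equivalence. The natural maps $\mathcal F_s\to\map_*(T^s,Z)$ therefore induce $\mathcal F\to\W^d_c(Z)$.
\end{proof}

\begin{Lem}\label{gem}
Let $G$ be an elementary GEM.
\begin{enumerate}
\item The map $e:\pi_m\W^d_c(G)\to\pi_mG$ is surjective for $m\geq d+c$.
\item If $p=2$, it is bijective for $m\geq d+c$.
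\item If $G$ is $(m+1)$-connected, then $\pi_m\W^1_c(G)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take for $G$ the simplicial vector space $\prod_NK(A_N,N)$.

The term of multidegree $(1,\dots,1)$ gives a map
$$\Sigma^d\tau_{\geq c}\map_*(B^{\wedge d},G)\to\W^d_c(G).$$
Its composite with $e$ is adjoint to restriction along $g^{\wedge d}:S^d\to B^{\wedge d}$. Since $H^d(B^{\wedge d};A_m)\to H^d(S^d;A_m)$ is surjective, (1) follows.

The simplicial vector space $H^*(B^\bullet)$ is the bar construction on $H^*B$. So the homotopy of $\tilde H^*(B^\bullet)$ is the bigraded vector space
$$\Theta=\Tor^{H^*B}_{>0}(\F_p,\F_p).$$
By the Eilenberg--Zilber theorem, the spectral sequence of the diagonal, which converges to $\pi_{s+j}\W^d_c(G)$, has
$$E^2_{s,j}=\prod_N(\Theta^{\otimes d})_{s,N-j}\otimes A_N\quad(j\geq c),\qquad E^2_{s,j}=0\quad(j<c).$$

If $p=2$, then $H^*B$ is polynomial on a class of degree $1$, and $\Theta$ is $\F_2$ in bidegree $(1,1)$. Thus $\pi_m\W^d_c(G)\cong A_m$ for $m\geq d+c$, naturally in the vector spaces $A_N$. By naturality $e$ acts on $A_m$ as a scalar, and this scalar is non-zero by (1). This proves (2).

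If $p$ is odd, then $\Tor^{H^*B}(\F_p,\F_p)$ is the tensor product of a divided power algebra on a class of bidegree $(1,1)$ and an exterior algebra on a class of bidegree $(1,2)$. So for every $p$ we have $\Theta_{s,t}=0$ unless $t-s\in\{0,1\}$. When $d=1$, the group $A_N$ therefore contributes only in total degrees $N$ and $N-1$. This proves (3).
\end{proof}

\subsection{The lifting of homotopy classes}

In the next two proofs, each stage of a polyGEM lowers the index $c$ by one.

\begin{Prop}\label{lift2}
Let $Z$ be an elementary $a$-polyGEM, and assume that $p=2$ or $a=1$. Then $e:\pi_m\W^d_c(Z)\to\pi_mZ$ is surjective for $m\geq d+c+a-1$.
\end{Prop}

\begin{proof}
We use induction on $a$, for all $c$ at once. The case $a=1$ is Lemma \ref{gem}(1). Let $p=2$ and $a\geq2$. Write $Z$ as the fibre of $P\to G$, where $P$ is an elementary $(a-1)$-polyGEM and $G$ is an elementary GEM, and consider the diagram of Lemma \ref{fib}. The middle vertical map is surjective on $\pi_m$ by induction, since $m\geq d+(c+1)+(a-1)-1$. The right one is bijective on $\pi_m$ and $\pi_{m+1}$ by Lemma \ref{gem}(2). By the four lemma, $\pi_m\mathcal F\to\pi_mZ$ is surjective. This map factors through $\pi_m\W^d_c(Z)$.
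\end{proof}

\begin{Cor}\label{zero}
Assume that $p=2$ or $a=1$. If $Z$ is an elementary $a$-polyGEM and $Y$ satisfies $(C_a)$, then every pointed map $Z\to Y$ is trivial on $\pi_m$ for $m\geq a$.
\end{Cor}

\begin{proof}
Take $d=m-a+1$. Then $\pi_m\W^d_0(Z)\to\pi_mZ$ is surjective, while $\pi_m\W^d_0(Y)=0$ by Lemma \ref{conn}. The result follows from the naturality of $e$.
\end{proof}

At odd primes we have a weaker statement.

\begin{Prop}\label{liftp}
Let $p$ be any prime, let $Z$ be an elementary $a$-polyGEM, and let $m\geq\max(a,2)$. Every $\alpha\in\pi_mZ$ with $p\alpha=0$ lies in the image of $e:\pi_m\W^1_0(Z)\to\pi_mZ$.
\end{Prop}

\begin{proof}
The class $\alpha$ extends over the Moore space $M=S^m\cup_pe^{m+1}$. It is therefore enough to prove the following claim, by induction on $a\leq m$.

\emph{Every map $M\to Z$ factors up to homotopy as $M\to U\to Z$, where the pair $(U,M)$ is $(m+1)$-connected and $e:\pi_m\W^1_{m-a}(U)\to\pi_mU=\Z/p$ is surjective.}

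For $a=1$ take $U=K(\Z/p,m)$. The factorization exists because $M\to U$ is injective in mod $p$ homology. Surjectivity is Lemma \ref{gem}(1).

For $a\geq2$, write $Z$ as the fibre of $P\to G$ as before, and factor $M\to P$ through a space $U$ given by the induction hypothesis. The given map to $Z$ supplies a null-homotopy of $M\to G$, and hence a map $U/M\to G$. Since $G$ is equivalent to a simplicial vector space, this map extends over the reduced free simplicial vector space $G'=\tilde\F_p[U/M]$. The space $G'$ is an $(m+1)$-connected elementary GEM, with $\pi_*G'=H_*(U,M;\F_p)$. Let $U'$ be the fibre of $U\to G'$. We obtain a factorization $M\to U'\to Z$.

The map $\pi_{m+2}(U,M)\to\pi_{m+2}(U,U')=\pi_{m+2}G'$ is surjective by the relative Hurewicz theorem. The exact sequence of the triple $(U,U',M)$ then shows that $(U',M)$ is $(m+1)$-connected.

Finally, apply Lemma \ref{fib} to $U'\to U\to G'$, with $d=1$ and $c=m-a$. By Lemma \ref{gem}(3), $\pi_m\mathcal F\to\pi_m\W^1_{m-a+1}(U)$ is surjective. So $\pi_m\mathcal F\to\pi_mU'\cong\pi_mU$ is surjective, and it factors through $\pi_m\W^1_{m-a}(U')$.
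\end{proof}

\begin{Cor}\label{null}
If a simply connected polyGEM $X$ satisfies $(C_k)$ for all $k$, then $\tilde H^*X=0$.
\end{Cor}

\begin{proof}
The space $Y=\map_*(S^1\cup_pe^2,X)$ is an elementary polyGEM, and every $\map_*(BV,Y)$ is weakly contractible. By Lemma \ref{conn} and Proposition \ref{liftp}, the $p$-torsion group $\pi_mY$ has no element of order $p$ for large $m$, and so is zero. As $Y$ is the fibre of the $p$-th power map of $\Omega X$, the group $\pi_mX$ is uniquely $p$-divisible for large $m$.

Suppose that some $\pi=\pi_mX$ is not uniquely $p$-divisible, and take the largest such $m\geq2$. Let $X'$ be the universal cover of the base component of $\Omega^{m-2}X$. The space $\map_*(B,X')$ is a union of components of $\map_*(B,\Omega^{m-2}X)$, so it is weakly contractible. By obstruction theory it is also equivalent to $\map_*(B,K(\pi,2))$, whose groups $\pi_0$ and $\pi_1$ are the cokernel and the kernel of $p$ on $\pi$. This is a contradiction. So all the homotopy groups of $X$ are uniquely $p$-divisible, and $\tilde H^*X=0$.
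\end{proof}

\begin{Rq}
A simply connected space of finite type with locally finite cohomology satisfies $(C_k)$ for all $k$, by \cite{LS86}. Corollary \ref{null} is thus Theorem \ref{grodal} in terms of mapping spaces, and Theorem \ref{lower} is a quantitative form of it.
\end{Rq}

\subsection{The proof of Theorem \ref{lower}}

Let $X$ be as in the theorem. We distinguish two cases.

\begin{Case}
Assume that $p=2$ or $k=1$, and suppose that $n\leq k+1$. After adding trivial stages we may take $n=k+1$. Fix $V$ and put $Y=\map_*(BV,X)$. This space is $(k-1)$-connected. By Lemma \ref{elem} it satisfies $(C_k)$ and is an elementary $(k+1)$-polyGEM, with stages
$$Y=Y_{k+1}\to\dots\to Y_1.$$
The fibre $Z$ of $Y\to Y_1$ is an elementary $k$-polyGEM, whose stages are the fibres of the maps $Y_i\to Y_1$ for $2\leq i\leq k+1$. By Corollary \ref{zero}, $Z\to Y$ is trivial on $\pi_m$ for $m\geq k$, and hence for all $m\geq1$.

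It follows that $\pi_mY$ injects into the vector space $\pi_mY_1$ for all $m\geq1$. Since $Y_1$ is a GEM, linear retractions of these injections yield a weak equivalence
$$Y\to Y_1\to\prod_{m\geq1}K(\pi_mY,m).$$
Now $[B,Y]=\prod_mH^m(B;\pi_mY)$ is trivial by $(C_k)$, and $H^mB\neq0$ for every $m$. So $Y$ is weakly contractible. This holds for every $V$, and Corollary \ref{null} gives $\tilde H^*X=0$, a contradiction. Hence $n\geq k+2$.
\end{Case}

\begin{Case}
Assume that $p$ is odd and $k\geq2$, and suppose that $n\leq k$. By Corollary \ref{null} there is a largest $m\geq k$ such that $X$ satisfies $(C_m)$. Choose $V$ such that $Y=\map_*(BV,X)$ has $\pi_mY\neq0$. Since $Y$ is an elementary $n$-polyGEM, $\pi_mY$ contains an element of order $p$. By Proposition \ref{liftp} this element comes from $\pi_m\W^1_0(Y)$. But $Y$ satisfies $(C_m)$, so that group is zero by Lemma \ref{conn}. This contradiction shows that $n\geq k+1$. \hfill$\Box$
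\end{Case}

\end{document}
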